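\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\vv{\textsc{v}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\title{Low action and peaked solutions of NLS equations\\ on graphs with terminal edges via the first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the focusing nonlinear Schr\"odinger equation at large frequency on a compact graph with a terminal edge. We give a short proof of the theorem of Dovetta, Ghimenti, Micheletti and Pistoia that low action solutions concentrate at a vertex of degree 1 with the profile of a half--soliton. The proof uses the first integral of the equation, continuous dependence on initial data and one explicit barrier, and it works for all actions below twice that of the half--soliton. The same tools give their one--peaked and multipeaked solutions, with no Ljapunov--Schmidt reduction, and show that each terminal vertex carries exactly one low action solution.
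\end{abstract}

\section{Introduction}

A metric graph is a collection of intervals joined at their endpoints. Such graphs model thin branched media, and standing waves of the focusing nonlinear Schr\"odinger (NLS) equation on them correspond to solutions of
\begin{equation}\label{nls}
-u''+\lambda u=|u|^{p-1}u,\qquad p>1,
\end{equation}
with Kirchhoff conditions at the vertices. These can be sought as critical points of the energy at fixed mass, as in \cite{AST}, or of the action at fixed frequency $\lambda$. We take the second point of view and refer to \cite{KNP} for a survey of both.

Dovetta, Ghimenti, Micheletti and Pistoia \cite{DGMP} treated compact graphs with a terminal edge in the limit $\lambda\to\infty$. They proved that positive solutions whose renormalized action tends to the level $m_\infty$ of the half--soliton concentrate at a vertex of degree 1. They also built solutions peaked at any prescribed set of such vertices. The first result is obtained by taking weak $H^1$ limits for each possible position of the maximum and identifying them through the classification of $H^1$ solutions on the line and the half--line. The second comes from a Ljapunov--Schmidt scheme, based on the uniform invertibility of the linearized operator.

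Several related results are known. Kurata and Shibata \cite{KS} studied the location of the peak of least action solutions. Chen, Dovetta, Pistoia and Serra \cite{CDPS} extended the Ljapunov--Schmidt construction to vertices of odd degree. For $p=3$, Berkolaiko, Marzuola and Pelinovsky \cite{BMP} and Kairzhan and Pelinovsky \cite{KP} constructed edge--localized states through Dirichlet--to--Neumann maps. Carrillo, De Coster, Galant, Jeanjean and Troestler \cite{CDGJT} carried out a general blow--up analysis for solutions of bounded Morse index. Positive solutions on special graphs are classified or counted in \cite{ACT,DM}.

Our purpose is to prove the three theorems of \cite{DGMP} by elementary ODE arguments. On every edge, equation \eqref{nls} has a first integral. After rescaling the edges are long, so a bound on the action forces all the first integrals to be small. This determines the height of every local maximum, and hence the Cauchy data there. A local maximum which is not a terminal vertex then costs a whole soliton, and the profile theorem follows (Theorem \ref{thm:profile}). No limit problem has to be classified, and the decay estimate needs a single barrier.

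The construction of peaked solutions (Theorem \ref{thm:peaks}) runs the same idea backwards. We prescribe the heights of the peaks, solve a Dirichlet problem for a small function on the rest of the graph, and adjust the heights until the first integrals agree. Both steps are contractions in the maximum norm. No linearization at the soliton is needed, and uniqueness comes with existence (Corollary \ref{cor:count}).

The individual tools are not new. The first integral is used on graphs in \cite{ACT} and, integrated along the edges, in the Poho\v zaev identity of \cite{CGJT}. The closest precedent for Section \ref{sec:profile} is the work of Dovetta, Jeanjean and Serra \cite[Section 3]{DJS}, who use it near local maxima to bound the energy of positive solutions from below at large frequency. Exponential decay by comparison is classical; on graphs it is proved in \cite{CDGJT}, in greater generality and with the same rate as here. The idea of gluing a large solution on an edge to a small one on the remainder is taken from \cite{BMP,KP}. What we contribute is the short route through these ideas, valid for every $p>1$. None of the results just quoted is used in the proofs.

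\medskip
Section \ref{sec:setting} contains the statements and some elementary facts. Theorem \ref{thm:profile} is proved in Section \ref{sec:profile}, and Theorem \ref{thm:peaks} and Corollary \ref{cor:count} in Section \ref{sec:peaks}.

\section{Setting and main results}\label{sec:setting}

Let $\G$ be a connected metric graph with finitely many edges, all of finite length (see \cite{BK}). A vertex of degree 1 is called \emph{terminal}, and so is its edge. We identify that edge with an interval $[0,l]$, placing the terminal vertex at $0$, and we assume that $\G$ has at least one terminal vertex. Inserting a vertex of degree 2 in every loop, we may assume that there are no loops.

Given $p>1$ and $\lambda>0$, we consider continuous functions on $\G$, of class $C^2$ on every closed edge, such that
\begin{equation}\label{P}
\begin{cases}
-u''+\lambda u=u^p,\quad u>0 & \text{on every edge},\\[2pt]
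\sum_{e\prec\vv}\frac{du_e}{dx}(\vv)=0 & \text{at every vertex }\vv .
\end{cases}
\end{equation}
The second line is the Kirchhoff condition: the derivatives leaving $\vv$ add up to zero. We write $\|u\|_\lambda^2=\int_\G (u'^2+\lambda u^2)$ and define the renormalized action
\[
J_\lambda(u):=\lambda^{\frac12-\frac{p+1}{p-1}}\Big(\frac12\|u\|_\lambda^2-\frac1{p+1}\int_\G|u|^{p+1}\Big).
\]
The model profile is the soliton
\[
U(t):=M\Big[\cosh\Big(\frac{p-1}{2}\,t\Big)\Big]^{-\frac2{p-1}},\qquad M:=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}>1,
\]
which solves $U''=U-U^p$ on $\R$. The action of its restriction to $\R^+=[0,\infty)$ is
\[
m_\infty:=\kappa\|U\|_{H^1(\R^+)}^2=\kappa\int_0^\infty U^{p+1},\qquad \kappa:=\frac12-\frac1{p+1}.
\]
For $r>0$, let $\chi_r:\R^+\to[0,1]$ be a smooth function equal to $1$ on $[0,r/2]$ and to $0$ on $[r,\infty)$.

\begin{thm}\label{thm:profile}
Let $\lambda_n\to\infty$, and let $u_n$ solve \eqref{P} with $\lambda=\lambda_n$ and
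\begin{equation}\label{low}
\limsup_{n\to\infty}J_{\lambda_n}(u_n)<2m_\infty .
\end{equation}
For $n$ large, $u_n$ has exactly one local maximum point, and this point is a terminal vertex. Pass to a subsequence along which it is a fixed vertex $\vv$, with terminal edge $I=[0,l]$. Then $J_{\lambda_n}(u_n)\to m_\infty$, and the following hold.
\begin{enumerate}
\item $\lambda_n^{\frac1{1-p}}u_n(\vv)\to M$. In particular $u_n(\vv)\to+\infty$.
\item The functions $\lambda_n^{\frac1{1-p}}u_n\big(t/\sqrt{\lambda_n}\big)\chi_l\big(t/\sqrt{\lambda_n}\big)$ converge to $U$ weakly in $H^1(\R^+)$, uniformly on $\R^+$, in $C^2_{\rm loc}(\R^+)$, and in $L^q(\R^+)$ for every $q\ge1$.
\item $\lambda_n^{\frac1{1-p}}\big\|u_n(x)-\lambda_n^{\frac1{p-1}}U(\sqrt{\lambda_n}\,x)\big\|_{C^0([0,l/2])}\to0$.
\item There is $C>0$, independent of $n$, such that
\[
u_n(x)\le C\lambda_n^{\frac1{p-1}}e^{-\frac12\sqrt{\lambda_n}\,x}\quad\text{on }I,\qquad
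u_n\le C\lambda_n^{\frac1{p-1}}e^{-\frac12\sqrt{\lambda_n}\,l}\quad\text{on }\G\setminus I .
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{DGMP}, where it is assumed that $J_{\lambda_n}(u_n)\to m_\infty$. The next statement contains \cite[Theorems 2 and 3]{DGMP}.\footnote{The numbering is that of the arXiv version. We have corrected two misprints there: the amplitude of $U$, and $U(\lambda x)$ for $U(\sqrt\lambda\,x)$. The number $\rho$ of \cite{DGMP} is the $L^2$ norm of the solution.}

\begin{thm}\label{thm:peaks}
Let $\vv_1,\dots,\vv_k$, $k\geq1$, be distinct terminal vertices, with edges $I_i=[0,l_i]$. Fix $0<\ell<\min_i l_i$ such that the segments $[0,\ell]\subset I_i$ are pairwise disjoint. Set
\[
W_\lambda(x):=\lambda^{\frac1{p-1}}\chi_\ell(x)\,U(\sqrt\lambda\,x)
\]
on each of these segments and $W_\lambda:=0$ elsewhere. For every large $\lambda$, problem \eqref{P} has a solution $u_\lambda$ whose local maximum points are exactly $\vv_1,\dots,\vv_k$ and which satisfies
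\[
\|u_\lambda-W_\lambda\|_\lambda\le Ce^{-c\sqrt\lambda},
\]
with $C,c>0$ independent of $\lambda$. Moreover, as $\lambda\to\infty$,
\[
\int_\G u_\lambda^2=\lambda^{\frac{5-p}{2(p-1)}}\Big(k\int_0^\infty U^2+o(1)\Big),\qquad J_\lambda(u_\lambda)\to k\,m_\infty .
\]
\end{thm}

\begin{cor}\label{cor:count}
Let $m_\infty<\gamma<2m_\infty$. For every large $\lambda$, the solutions of \eqref{P} with $J_\lambda\le\gamma$ are exactly the one--peaked solutions constructed in Theorem \ref{thm:peaks}, one for each terminal vertex.
\end{cor}

\begin{rem}
The case $k=2$ of Theorem \ref{thm:peaks} shows that the strict inequality in \eqref{low} cannot be relaxed.
\end{rem}

\subsection{Notations and elementary facts}

The letter $C$ denotes positive constants independent of $\lambda$ and $n$.

\medskip\noindent\emph{Scaling.} Let $\G_\lambda$ be $\G$ with all lengths multiplied by $\sqrt\lambda$, and write $u(x)=\lambda^{\frac1{p-1}}v(\sqrt\lambda\,x)$. Then \eqref{P} becomes
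\begin{equation}\label{ode}
v''=v-|v|^{p-1}v
\end{equation}
for a positive function $v$ on $\G_\lambda$ with Kirchhoff conditions. Multiplying by $v$ and integrating gives
\begin{equation}\label{action}
J_\lambda(u)=\kappa\int_{\G_\lambda}(v'^2+v^2)=\kappa\int_{\G_\lambda}v^{p+1}.
\end{equation}

\medskip\noindent\emph{Maximum points.} Regard an interior point of an edge as a vertex of degree 2. If a piecewise $C^2$ function $z$ has a local maximum at $P$ and satisfies the Kirchhoff condition there, then
\begin{equation}\label{max}
z'(P)=0\quad\text{and}\quad z''(P)\le0\qquad\text{on every edge at }P,
\end{equation}
because the outgoing derivatives are nonpositive and add up to zero. In particular, a positive solution of \eqref{ode} is at least $1$ at its local maximum points.

\medskip\noindent\emph{The first integral.} On each edge, a solution of \eqref{ode} keeps constant the quantity
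\[
h:=F(v)-v'^2,\qquad\text{where }F(s):=s^2-\frac2{p+1}|s|^{p+1}.
\]
Note that $F'<0$ on $(1,\infty)$ and $F(M)=0$. Thus $F(U)=U'^2$.

For $a\ge1$, let $V_a$ be the solution of \eqref{ode} on $\R$ with $V_a(0)=a$ and $V_a'(0)=0$. It is even and has $h=F(a)$, whence $|V_a|\le a$. Also $V_M=U$. By Gronwall's lemma there is $K=K(p)\ge1$ such that
\begin{equation}\label{gronwall}
|V_a(t)-V_b(t)|+|V_a'(t)-V_b'(t)|\le|a-b|\,e^{K|t|}\qquad\text{for }a,b\in[1,M+1].
\end{equation}
Using the equation, we see that $V_a\to U$ in $C^2_{\rm loc}(\R)$ as $a\to M$. Since $U''(0)<0$ and $U'<0$ on $(0,\infty)$, for every $T>0$ we have
\begin{equation}\label{mono}
V_a'<0\ \text{ on }(0,T]\qquad\text{if $a$ is close enough to }M .
\end{equation}
Finally, we fix $\theta\in(0,1)$ and $R>0$ by
\[
p\,\theta^{p-1}=\tfrac12,\qquad U(R)=\tfrac\theta2 .
\]

\section{Profile of low action solutions}\label{sec:profile}

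We begin with the barrier, in a form that serves both theorems. Take terminal vertices $\vv_1,\dots,\vv_k$ of $\G_\lambda$ and $L>R+1$ such that the segments $[0,L)$ issuing from them lie in their terminal edges and are pairwise disjoint. Let $\tau$ be the coordinate on these segments, and set $\tau:=L$ on the rest of $\G_\lambda$. Let $\K:=\{\tau\ge R\}$, and let $Q_1,\dots,Q_k$ be the points where $\tau=R$. A continuous, piecewise $C^2$ function on $\K$ is called \emph{admissible} if it satisfies the Kirchhoff condition at all points other than the $Q_i$.

\begin{lem}\label{lem:decay}
If $w$ is an admissible solution of \eqref{ode} on $\K$ with $0\le w\le\theta$, then $w\le2\theta e^{(R-\tau)/2}$.
\end{lem}

\begin{proof}
The function
\[
B:=\theta\,\frac{\cosh\frac{L-\tau}2}{\cosh\frac{L-R}2}\le2\theta e^{(R-\tau)/2}
\]
is admissible, since its derivative vanishes where $\tau=L$. It satisfies $B''\le B/4$ and $B(Q_i)=\theta$, while $w''\ge w/4$. Hence $z:=w-B$ satisfies $z''\ge z/4$ and $z(Q_i)\le0$. By \eqref{max}, $z$ cannot have a positive maximum.
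\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $v_n$ be the rescaled solution on $\G_{\lambda_n}$. By \eqref{action}, assumption \eqref{low} reads
\begin{equation}\label{budget}
\limsup_{n\to\infty}\int_{\G_{\lambda_n}}v_n^{p+1}<\int_\R U^{p+1}.
\end{equation}

\medskip\noindent\emph{Step 1: the heights of local maxima tend to $M$.}

Let $h_{n,e}$ be the first integral of $v_n$ on an edge $e$ of $\G_{\lambda_n}$. Integrating it over $e$ and using \eqref{action}, we get
\[
|e|\,|h_{n,e}|\le\int_e\big(v_n'^2+v_n^2+v_n^{p+1}\big)\le C .
\]
All lengths tend to infinity, so $\max_e|h_{n,e}|\to0$.

Let $P_n$ be any local maximum point of $v_n$, and let $a_n:=v_n(P_n)\ge1$. By \eqref{max}, on an edge $e$ containing $P_n$ we have $v_n=V_{a_n}$, in a coordinate centered at $P_n$. Therefore $F(a_n)=h_{n,e}\to0$, which forces $a_n\to M$.

\medskip\noindent\emph{Step 2: for $n$ large, every local maximum point is a terminal vertex.}

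Suppose that, along a subsequence, $P_n$ is a local maximum point and is not terminal. Identify an edge $e_n$ containing it with $[-d_n,D_n]$, where $P_n=0$ and $0\le d_n\le D_n$. Then $D_n\to\infty$, and we may assume that $d_n\to d\in[0,\infty]$. By Step 1 and Fatou's lemma,
\begin{equation}\label{first}
\liminf_{n\to\infty}\int_{e_n}v_n^{p+1}\ge\int_{-d}^\infty U^{p+1},
\end{equation}
so $d<\infty$ by \eqref{budget}. The endpoint $-d_n$ is not terminal for $n$ large: otherwise $d_n>0$ and $V_{a_n}'(d_n)=0$, contrary to \eqref{mono}.

Hence a second edge $e_n'$ starts at that endpoint. Let $y_n(s)$ be the restriction of $v_n$ to $e_n'$, with $s=0$ at the common vertex. Then
\[
y_n(0)=V_{a_n}(d_n)\to U(d),\qquad y_n'(0)^2=F(y_n(0))-h_{n,e_n'}\to U'(d)^2 .
\]
By continuous dependence on the initial data, a subsequence of $y_n$ converges locally uniformly on $\R^+$ to $U(s+d)$ or to $U(s-d)$. Both limits are at least $U(s+d)$, so
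\[
\liminf_{n\to\infty}\int_{e_n'}v_n^{p+1}\ge\int_d^\infty U^{p+1}=\int_{-\infty}^{-d}U^{p+1}.
\]
Adding this to \eqref{first} contradicts \eqref{budget}.

\medskip\noindent\emph{Step 3: for $n$ large, there is exactly one local maximum point.}

One exists by compactness. Suppose there are two along a subsequence. They are terminal vertices, and the halves of the terminal edges adjacent to them do not overlap. By Step 1 and Fatou's lemma, each half contributes at least $\int_0^\infty U^{p+1}+o(1)$ to $\int v_n^{p+1}$. This again contradicts \eqref{budget}.

\medskip\noindent\emph{Step 4: proof of Claims 1--4.}

Let the maximum point be $\vv$, and define $\K$ and $\tau$ with $k=1$ and $L=l\sqrt{\lambda_n}$. The maximum of $v_n$ over $\K$ is attained at $Q_1$, since any other point attaining it would be a second local maximum point of $v_n$. As $v_n(Q_1)=V_{a_n}(R)\to\theta/2$, we have $v_n\le\theta$ on $\K$ for $n$ large. Lemma \ref{lem:decay}, together with $v_n\le a_n$ on $[0,R]$, gives
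\begin{equation}\label{decay}
v_n\le Ce^{-\tau/2}\qquad\text{on }\G_{\lambda_n}.
\end{equation}
This is Claim 4, and Claim 1 is Step 1.

The functions in Claim 2 equal $V_{a_n}$ on $[0,L/2]$, so they converge to $U$ in $C^2_{\rm loc}(\R^+)$. They are dominated by $Ce^{-t/2}$, so they also converge uniformly and in every $L^q(\R^+)$. They are bounded in $H^1(\R^+)$ by \eqref{action}, which gives the weak convergence. Claim 3 is the uniform convergence on $[0,L/2]$, written in the original variable.

Finally, by \eqref{decay}, the integral of $v_n^{p+1}$ over the terminal edge tends to $\int_0^\infty U^{p+1}$, and the integral over the rest of the graph is at most $C\sqrt{\lambda_n}\,e^{-L/2}\to0$. Hence $J_{\lambda_n}(u_n)\to m_\infty$.
\end{proof}

\section{Construction of peaked solutions}\label{sec:peaks}

We treat one and several peaks at the same time. We use $\K$, $\tau$ and $Q_i$ as in Section \ref{sec:profile}, with $L=\ell\sqrt\lambda$. By \eqref{gronwall} and \eqref{mono}, we can fix a closed interval $A\subset(1,M+1)$, containing $M$ in its interior, such that
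\begin{equation}\label{A}
V_s'<0\ \text{ on }(0,R],\qquad \tfrac\theta4\le V_s(R)\le\theta\qquad\text{for all }s\in A .
\end{equation}
The unknown is the vector $a\in A^k$ of the heights of the peaks. On $\R^k$ we use the maximum norm.

\begin{proof}[Proof of Theorem \ref{thm:peaks}]
\emph{Step 1: the solution away from the peaks.}

Given $g\in C(\K)$, the equation $-z''+z=g$ has a unique admissible solution with prescribed values at the $Q_i$. This follows from the Riesz representation theorem in $\{z\in H^1(\K):z(Q_i)=0\text{ for all }i\}$. By \eqref{max} applied to $\pm z$, the solution lies between the least and the greatest of the values of $g$ and the numbers $z(Q_i)$.

Let $X:=\{y\in C(\K):0\le y\le\theta\}$. For $a\in A^k$ and $y\in X$, let $T_ay$ be the solution with $g=y^p$ and $z(Q_i)=V_{a_i}(R)$. The bound just stated, the choice of $\theta$ and \eqref{gronwall} show that $T_aX\subset X$ and
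\[
\|T_ay-T_b\tilde y\|_\infty\le\max\Big\{\tfrac12\|y-\tilde y\|_\infty,\ e^{KR}|a-b|\Big\}.
\]
Hence $T_a$ has a unique fixed point $w_a\in X$. It is the only admissible solution of \eqref{ode} in $X$ with the values $V_{a_i}(R)$ at the $Q_i$. By Lemma \ref{lem:decay} and the last inequality,
\begin{equation}\label{wa}
w_a\le Ce^{-\tau/2},\qquad\|w_a-w_b\|_\infty\le C|a-b| .
\end{equation}

\medskip\noindent\emph{Step 2: matching the first integrals.}

We work on the segment $[R,L]$ of the $i$-th terminal edge. Since $s\mapsto s-s^p$ is $1$-Lipschitz on $[0,\theta]$, both $z=w_a$ and $z=w_a-w_b$ satisfy $|z''|\le|z|$. The mean value theorem then gives $|z'(L)|\le3\max_{[L-1,L]}|z|$. By \eqref{wa}, at the point $L$ we have
\[
|w_a|+|w_a'|\le Ce^{-L/2},\qquad|w_a-w_b|+|w_a'-w_b'|\le C|a-b| .
\]
Let $h_i(a):=F(w_a(L))-w_a'(L)^2$ be the first integral of $w_a$ on this segment. As $F(0)=0$ and $|F'(s)|\le2s$ on $[0,\theta]$,
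\[
|h_i(a)|\le Ce^{-L},\qquad|h_i(a)-h_i(b)|\le Ce^{-L/2}|a-b| .
\]
Now $F$ maps $A$ onto a neighborhood of $0$, with a Lipschitz inverse sending $0$ to $M$. Thus, for $\lambda$ large, the map $a\mapsto\big(F^{-1}(h_i(a))\big)_{i=1}^k$ is a contraction of $A^k$ into itself. There is therefore exactly one $a\in A^k$ with
\begin{equation}\label{match}
F(a_i)=h_i(a),\qquad i=1,\dots,k,
\end{equation}
and it satisfies $|a_i-M|\le Ce^{-L}$.

\medskip\noindent\emph{Step 3: gluing.}

For this $a$, let $v:=V_{a_i}$ on the $i$-th segment $[0,R]$ and $v:=w_a$ on $\K$. At $Q_i$ the two pieces have the same value and, by \eqref{match}, the same first integral. Their derivatives therefore agree up to sign. Both are negative: $V_{a_i}'(R)<0$ by \eqref{A}, and $w_a'(R)<0$ because $w_a$ is convex on $[R,L]$ and $w_a(L)<\theta/4\le w_a(R)$ for $\lambda$ large. So $v$ is a nonnegative solution of \eqref{ode} on $\G_\lambda$ with Kirchhoff conditions.

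If $v$ vanished at a point, then \eqref{max} applied to $-v$, and uniqueness for the Cauchy problem, would make it vanish on all edges at that point. By connectedness we would get $v\equiv0$, which is false. Hence $v>0$. Since $v\le\theta<1$ on $\K$ and $v'<0$ on the segments $(0,R]$, the local maximum points of $v$ are exactly $\vv_1,\dots,\vv_k$. Let $u_\lambda$ be the corresponding solution of \eqref{P}.

\medskip\noindent\emph{Step 4: the error.}

Let $\widetilde W$ be the rescaling of $W_\lambda$ to $\G_\lambda$, and set $\psi:=v-\widetilde W$ and $\varepsilon:=1/(2K)\le1/2$. On the $i$-th segment $[0,\varepsilon L]$ we have $\psi=V_{a_i}-U$, so \eqref{gronwall} gives
\[
|\psi|\le Ce^{-L}e^{K\varepsilon L}=Ce^{-L/2}.
\]
Outside these segments, $v$ and $\widetilde W$ are at most $Ce^{-\varepsilon L/2}$, by \eqref{wa} and the bound $U(t)\le Ce^{-t}$. The function $\psi$ satisfies the Kirchhoff conditions, and $|\psi|+|\psi''|\le C$. Integrating by parts,
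\[
\|\psi\|_{H^1(\G_\lambda)}^2=\int_{\G_\lambda}\psi\,(\psi-\psi'')\le C\sqrt\lambda\,e^{-\varepsilon L/2}.
\]
Since $\|u_\lambda-W_\lambda\|_\lambda^2=\lambda^{\frac{p+1}{p-1}-\frac12}\|\psi\|^2_{H^1(\G_\lambda)}$, the error estimate follows.

It also follows that $\int v^2\to k\int_0^\infty U^2$ and $\|v\|^2_{H^1(\G_\lambda)}\to k\|U\|^2_{H^1(\R^+)}$, because the same limits hold for $\widetilde W$. The identity $\int_\G u_\lambda^2=\lambda^{\frac{5-p}{2(p-1)}}\int_{\G_\lambda}v^2$ and \eqref{action} give the two asymptotic formulas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The one--peaked solutions are distinct and have $J_\lambda\le\gamma$ for $\lambda$ large. Suppose that, along a sequence $\lambda_n\to\infty$, there are other solutions $u_n$ with $J_{\lambda_n}(u_n)\le\gamma$. By the proof of Theorem \ref{thm:profile}, along a subsequence there is a terminal vertex such that $v_n=V_{a_n}$ on its edge, $a_n\in A$, and $v_n\le\theta$ on $\K$. By Step 1 above, $v_n=w_{a_n}$ on $\K$. The first integral of $v_n$ is constant on the terminal edge, so $a_n$ solves \eqref{match}. That equation has only one solution in $A$. Hence $u_n$ is the one--peaked solution at this vertex, a contradiction.
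\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} Adami R., Serra E., Tilli P., \emph{NLS ground states on graphs}, Calc. Var. PDE \textbf{54} (2015), 743--761.

\bibitem{ACT} Agostinho F., Correia S., Tavares H., \emph{Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph}, arXiv:2306.13521.

\bibitem{BK} Berkolaiko G., Kuchment P., \emph{Introduction to quantum graphs}, Mathematical Surveys and Monographs 186, American Mathematical Society, Providence, RI, 2013.

\bibitem{BMP} Berkolaiko G., Marzuola J.L., Pelinovsky D.E., \emph{Edge-localized states on quantum graphs in the limit of large mass}, arXiv:1910.03449.

\bibitem{CDGJT} Carrillo P., De Coster C., Galant D., Jeanjean L., Troestler C., \emph{Blow-up analysis and a priori bounds for NLS equations on metric graphs}, arXiv:2605.02879.

\bibitem{CGJT} Carrillo P., Galant D., Jeanjean L., Troestler C., \emph{Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities}, arXiv:2403.10959.

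\bibitem{CDPS} Chen H., Dovetta S., Pistoia A., Serra E., \emph{Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, Nonlinearity \textbf{37} (2024); arXiv:2310.11315.

\bibitem{DM} De Coster C., Mart\'inez-Teruel M., \emph{On the number of positive solutions of the nonlinear Schr\"odinger equation on compact star graphs}, arXiv:2611.32408.

\bibitem{DGMP} Dovetta S., Ghimenti M., Micheletti A.M., Pistoia A., \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. \textbf{52} (2020), no. 3, 2874--2894; arXiv:1907.05763.

\bibitem{DJS} Dovetta S., Jeanjean L., Serra E., \emph{Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs}, arXiv:2404.15841.

\bibitem{KNP} Kairzhan A., Noja D., Pelinovsky D.E., \emph{Standing waves on quantum graphs}, arXiv:2201.08114.

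\bibitem{KP} Kairzhan A., Pelinovsky D.E., \emph{Multi-pulse edge-localized states on quantum graphs}, arXiv:2105.11938.

\bibitem{KS} Kurata K., Shibata M., \emph{Least energy solutions to semi-linear elliptic problems on metric graphs}, J. Math. Anal. Appl. \textbf{491} (2020), 124297.

\end{thebibliography}
\end{document}
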